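\documentclass[11pt,a4paper]{amsart}
\usepackage[a4paper,centering,left=2.6cm,right=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\m}{\mathcal{M}}
\newcommand{\tm}{\widetilde{\mathcal{M}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Eis}{\mathrm{Eis}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
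\DeclareMathOperator{\re}{Re}

\title[Cohomology of $G_2(\Z)$]{A short determination of the boundary and Eisenstein cohomology of $G_2(\Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bajpai and Guan that describes the Eisenstein cohomology of $G_2(\Z)$ for every irreducible coefficient system. All highest weights are treated together, and the only Eisenstein series that need analytic continuation are those attached to cusp forms on $\GL_2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For an arithmetic subgroup $\Gamma$ of a semisimple $\Q$-group $G$, write $\rS$ for the symmetric space of $G(\R)$ and $\overline{\rS}_\Gamma$ for the Borel--Serre compactification of $\rS_\Gamma=\Gamma\backslash \rS$. A finite dimensional representation $\m$ of $G$ gives a sheaf $\tm$ on $\overline{\rS}_\Gamma$ and a restriction map
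\[
r\colon H^\bullet(\Gamma,\m)=H^\bullet(\overline{\rS}_\Gamma,\tm)\longrightarrow H^\bullet(\partial \rS_\Gamma,\tm).
\]
The target of $r$ is the \emph{boundary cohomology}, and its image is the \emph{Eisenstein cohomology}.

The use of Eisenstein series to find this image goes back to Harder \cite{Ha75,Ha87}. Li and Schwermer \cite{LS} applied it to groups of type $G_2$, and Mundy \cite{Mu20} studied the part governed by the symmetric cube $L$-function. The image is known for all coefficients when $\Gamma=\SL_3(\Z)$, by \cite{BHHM}, and when $\Gamma=G_2(\Z)$, by the work of Bajpai and Guan \cite{BG}.

The purpose of this article is to prove the theorem of \cite{BG} more simply. We keep the frame that Bajpai and Guan take from Harder: one constructs half of the boundary cohomology and concludes by Poincar\'e duality. We also keep Langlands' formula for the constant term, which is the source of the $L$-values in the answer. The rest changes in three ways.

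First, the boundary cohomology is computed in \cite{BG} by running a spectral sequence for each of nine families of weights. We reduce it to a single question: which points in the Weyl orbit of $\lambda+\rho$ have both coordinates in $\{1,-3,-5,-7,\dots\}$?

Second, the classes that do not come from cusp forms are obtained in \cite{BG} from the two-variable Eisenstein series of the Borel subgroup, as a value, a residue or an iterated residue according to the case. We use instead the parabolic subgroup that stabilizes the highest weight line. The class is then an absolutely convergent sum of translates of one explicit closed form, and it is nonzero because one of its periods equals $1$.

Third, for the classes that come from cusp forms, \cite{BG} uses a Hecke equivariant refinement of duality, strong multiplicity one, the theorem of Kim and Shahidi \cite{KS}, and an extension of Harder's rank one theorem on residues \cite{Ha75}. We need none of these. We compute the restriction of each class exactly, so that a dimension count suffices, and we control the $L$-functions by Rankin's estimate. The passage from a pole to a class of degree $3$ is proved by comparing the lengths of two Langlands parameters, a device familiar from \cite{BW}. That residues contribute in their lowest degree is known far more generally \cite{RS}, and Mundy \cite{Mu26} obtains a sharper form of our Lemma~\ref{lem:local} by cohomological induction. We do not use those results, nor any statement of \cite{BG}.

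\subsection{Main results}
Both statements are due to Bajpai and Guan.
\begin{itemize}
\item Theorem~\ref{thm:bd} gives the boundary cohomology of $G_2(\Z)$. It is \cite[Theorem 8]{BG}.
\item Theorem~\ref{thm:eis} gives the Eisenstein cohomology as a subspace of the boundary cohomology. It is \cite[Theorem 9]{BG}.
\end{itemize}

\subsection{Overview of the article}
Section~\ref{sec:pre} fixes notation and recalls the standard description of the boundary. Section~\ref{sec:faces} treats its three faces, and Section~\ref{sec:bd} glues them. Section~\ref{sec:eis} contains the main theorem and its proof.

\section{Preliminaries}\label{sec:pre}

\subsection{Structure theory}
From now on $G$ is the Chevalley group of type $G_2$ and $\Gamma=G(\Z)$. Let $T\subset P_0$ be the standard torus and Borel subgroup, and let $K\subset G(\R)$ be the maximal compact subgroup fixed by the Chevalley involution. The group $G(\R)$ is connected, $G$ and $K$ both have rank $2$, and $\rS=G(\R)/K$ has dimension $8$.

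Let $\alpha_1$ be the short and $\alpha_2$ the long simple root. The fundamental weights $\gamma_1,\gamma_2$ form a basis of $X^*(T)$, and we normalize $|\gamma_1|=1$, $|\gamma_2|=\sqrt3$. Write $(n_1,n_2)$ for $n_1\gamma_1+n_2\gamma_2$. Then $\alpha_1=(2,-1)$, $\alpha_2=(-3,2)$ and $\rho=(1,1)$. The Weyl group $\W$ is generated by
\begin{equation}\label{eq:refl}
s_1(n_1,n_2)=(-n_1,\,n_1+n_2),\qquad s_2(n_1,n_2)=(n_1+3n_2,\,-n_2).
\end{equation}
Its longest element is $-1$, so $\ell(-w)=6-\ell(w)$. The positive coroots are the linear forms
\begin{equation}\label{eq:coroots}
n_1,\quad n_2,\quad n_1+n_2,\quad n_1+2n_2,\quad n_1+3n_2,\quad 2n_1+3n_2 .
\end{equation}

For $i=1,2$, let $P_i=M_iN_i$ be the standard parabolic subgroup whose Levi factor $M_i\cong\GL_2$ has the root $\alpha_i$. The characters of $P_i$ are the multiples of $\varpi_i:=\gamma_{3-i}$. We write $2\rho_P$ for the sum of the roots in the unipotent radical of $P$. Thus $2\rho_{P_0}=(2,2)$, $2\rho_{P_1}=(0,3)$ and $2\rho_{P_2}=(5,0)$.

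Fix $\lambda=(m_1,m_2)$ with integers $m_1,m_2\ge0$, and let $\m_\lambda$ be the irreducible complex representation of highest weight $\lambda$. It is self-dual. We omit the coefficients $\m_\lambda$ from the notation, and write $H^q(\partial)$ and $H^q_{\Eis}$ for the boundary and Eisenstein cohomology.

\subsection{Kostant representatives}
Put $\W^{P_0}=\W$. For $i=1,2$, let $\W^{P_i}$ be the set of $w$ for which the $i$-th coordinate of $w(\lambda+\rho)$ is positive. It consists of $1$, $s_{3-i}$, $s_{3-i}s_i$ and their images under $w\mapsto -s_iw$, so it has one element of each length $0,\dots,5$. For the element $w$ of length $q-1$, define $k_i(q)$ and $z_i(q)$ by
\begin{equation}\label{eq:kz}
w(\lambda+\rho)=\frac{k_i(q)-1}{2}\,\alpha_i-z_i(q)\,\varpi_i\qquad(1\le q\le 6).
\end{equation}
Then $k_i(7-q)=k_i(q)$ and $z_i(7-q)=-z_i(q)$, and \eqref{eq:refl} gives the following values.
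\begin{equation}\label{eq:table}
\begin{array}{c|ll|ll}
q & k_1(q) & 2z_1(q) & k_2(q) & 2z_2(q)\\ \hline
4 & 2m_1+3m_2+6 & m_2+1 & m_1+2m_2+4 & m_1+1\\
5 & m_1+3m_2+5 & m_1+m_2+2 & m_1+m_2+3 & m_1+3m_2+4\\
6 & m_1+2 & m_1+2m_2+3 & m_2+2 & 2m_1+3m_2+5
\end{array}
\end{equation}
We read off three facts. The numbers $z_i(q)$ increase strictly with $q$. If $k_i(q)$ is even, then $z_i(q)\in\frac12+\Z$. Finally, $z_i(q)=\frac12$ if and only if $q=4$ and $m_{3-i}=0$.

\subsection{Boundary of the Borel--Serre compactification}
We have $G(\Q)=\Gamma P_0(\Q)$ \cite[Theorem 18]{St}, so there is one $\Gamma$-conjugacy class of rational parabolic subgroups of each type. By \cite{BS}, the boundary is therefore the union of two closed faces $\partial_1,\partial_2$ that meet in a face $\partial_0$, and $H^\bullet(\partial_i)=H^\bullet(P_i(\Z))$. The Mayer--Vietoris sequence reads
\begin{equation}\label{eq:MV}
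\cdots\to H^{q-1}(\partial_0)\to H^q(\partial)\to H^q(\partial_1)\oplus H^q(\partial_2)\to H^q(\partial_0)\to\cdots .
\end{equation}

For a $(\fg,K)$-module $V$, put $\cH^q(V)=H^q(\fg,K;V\otimes\m_\lambda)$. The theorems of de Rham and Nomizu give
\[
H^q(\Gamma)=\cH^q\bigl(C^\infty(\Gamma\backslash G(\R))\bigr),\qquad
H^q(\partial_i)=\cH^q\bigl(C^\infty(P_i(\Z)N_i(\R)\backslash G(\R))\bigr).
\]
Restriction to $\partial_i$ is induced by the constant term along $P_i$, that is, by averaging over $N_i(\Z)\backslash N_i(\R)$. See \cite[Chapter VII]{BW} and \cite[\S\S1--2]{Sc83}.

\subsection{The theorem of Kostant}
Let $P=MN$ be one of the $P_i$. Kostant's theorem \cite{Ko} says that $H^\bullet(\fn,\m_\lambda)=\bigoplus_{w\in\W^P}\cN_w$, where $\cN_w$ lies in degree $\ell(w)$ and is the irreducible representation of $M$ of highest weight $w(\lambda+\rho)-\rho$.

Let $\Ind U$ denote the unnormalized parabolic induction of a representation $U$ of $M(\R)$. Since $G(\R)=P(\R)K$, evaluation at the identity identifies the complex computing $\cH^\bullet(\Ind U)$ with $C^\bullet(\fm,K\cap M;U\otimes C^\bullet(\fn,\m_\lambda))$. As $M$ is reductive, $C^\bullet(\fn,\m_\lambda)$ is $M$-equivariantly homotopy equivalent to its cohomology. Hence, as in \cite[III.3]{BW} and naturally in $U$,
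\begin{equation}\label{eq:shapiro}
\cH^q(\Ind U)=\bigoplus_{w\in\W^P}H^{q-\ell(w)}(\fm,K\cap M;U\otimes\cN_w).
\end{equation}
Taking $U=C^\infty(M(\Z)\backslash M(\R))$, with $M_0=T$, we get
\begin{equation}\label{eq:face}
H^q(\partial_i)=\bigoplus_{w\in\W^{P_i}}H^{q-\ell(w)}(M_i(\Z),\cN_w)\qquad(i=0,1,2).
\end{equation}

\section{Cohomology of the boundary components}\label{sec:faces}

\subsection{The minimal parabolic subgroup}
A weight is trivial on $T(\Z)=\{\pm1\}^2$ exactly when both of its coordinates are even. By \eqref{eq:face}, the space $H^\bullet(\partial_0)$ has a basis $(e_\mu)$ indexed by the points $\mu=w(\lambda+\rho)$ with both coordinates odd. The degree of $e_\mu$ is $\ell(w)$.

\subsection{The maximal parabolic subgroups}\label{sec:ES}
Let $S_k$ be the space of cusp forms of weight $k$ for $\SL_2(\Z)$, and let $\Sigma_k$ be its basis of normalized Hecke eigenforms. This basis is empty if $k$ is odd or $k<12$. Each $\psi\in\Sigma_k$ generates a discrete series representation $D_\psi\subset C^\infty(\GL_2(\Z)\R_{>0}\backslash\GL_2(\R))$.

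Let $V$ be an irreducible representation of $\GL_2$ of dimension $k-1$, and let $B\subset\GL_2$ be the upper triangular subgroup. We use the Eichler--Shimura theorem in the following form; see \cite[Chapter 8]{Shi} and \cite{Ha87}.
\begin{enumerate}
\item[(ES1)] $H^j(\GL_2(\Z),V)=0$ for $j\ge2$. The image of the restriction of $H^\bullet(\GL_2(\Z),V)$ to $B(\Z)$ is $H^0(B(\Z),V)$ if $k=2$, and $H^1(B(\Z),V)$ if $k>2$.
\item[(ES2)] For $\psi\in\Sigma_k$, the space $H^j(\mathfrak{sl}_2,\mathrm{O}(2);D_\psi\otimes V)$ is a line if $j=1$ and is zero otherwise. The kernel of the restriction to $B(\Z)$ is the direct sum of these lines.
\end{enumerate}
These are the usual statements for $\SL_2(\Z)$ after taking invariants under $\mathrm{diag}(-1,1)$, which exchanges holomorphic and antiholomorphic forms.

Let $i\in\{1,2\}$, and let $w\in\W^{P_i}$ have length $q-1$. Then $\dim\cN_w=k_i(q)-1$. For $\psi\in\Sigma_{k_i(q)}$, let $[\psi]_i^q\in H^q(\partial_i)$ be a generator of the line given by (ES2) and \eqref{eq:face}. Put
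\[
\Omega=\{1,-3,-5,-7,\dots\}.
\]

\begin{lem}\label{lem:face}
The kernel of $H^\bullet(\partial_i)\to H^\bullet(\partial_0)$ has the classes $[\psi]_i^q$ as a basis. Its image $F_i$ is spanned by the $e_\mu$ for which the $i$-th coordinate of $\mu$ lies in $\Omega$.
\end{lem}

\begin{proof}
We have $P_0(\Z)=B(\Z)N_i(\Z)$ with $B\subset M_i$. By the naturality of \eqref{eq:shapiro}, the map is the direct sum over $w\in\W^{P_i}$ of the restrictions $H^j(M_i(\Z),\cN_w)\to H^j(B(\Z),\cN_w)$. Its kernel is given by (ES2).

The $i$-th coordinate of $\mu=w(\lambda+\rho)$ is $n=\dim\cN_w$, and that of $s_i\mu$ is $-n$. The space $H^j(B(\Z),\cN_w)$ is spanned by $e_\mu$ for $j=0$ and by $e_{s_i\mu}$ for $j=1$, where these symbols mean $0$ if the index has an even coordinate. By (ES1), the image is spanned by $e_\mu$ if $n=1$ and by $e_{s_i\mu}$ if $n>1$.
\end{proof}

\section{Boundary cohomology}\label{sec:bd}

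Let $P_\lambda$ be the stabilizer of the highest weight line of $\m_\lambda$, and let $d$ be the dimension of its unipotent radical. We call $\lambda$ \emph{special} if $\lambda+2\rho_{P_\lambda}\in 2X^*(T)$. The special weights are the following.
\begin{equation}\label{eq:special}
\begin{array}{c|cccc}
\lambda & 0 & m_1=0,\ m_2\text{ odd} & m_1\text{ odd},\ m_2=0 & m_1,m_2\text{ even and positive}\\ \hline
P_\lambda & G & P_1 & P_2 & P_0\\
d & 0 & 5 & 5 & 6
\end{array}
\end{equation}

\begin{lem}\label{lem:orbit}
If $\lambda$ is special, exactly one $w\in\W$ satisfies $w(\lambda+\rho)\in\Omega\times\Omega$, and $\ell(w)=d$. If $\lambda$ is not special, there is no such $w$.
\end{lem}

\begin{proof}
Let $a,b$ run over the odd integers $\ge3$. Each point of $\Omega\times\Omega$ is written as a translate of a dominant weight by one of the formulas
\[
(1,1)=\rho,\quad (1,-b)=-s_1(1,b-1),\quad (-a,1)=-s_2(a-3,1),\quad (-a,-b)=-(a,b).
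\]
We discard $(-3,1)$, which is singular. The remaining dominant weights are the $\lambda+\rho$ for $\lambda$ in the four columns of \eqref{eq:special}, each occurring once. The elements $1,-s_1,-s_2,-1$ have lengths $0,5,5,6$.
\end{proof}

Let $H^q_!\subset H^q(\partial_1)\oplus H^q(\partial_2)$ be the span of the classes $[\psi]^q_i$. Thus
\[
H^q_!\cong S_{k_1(q)}\oplus S_{k_2(q)}\quad\text{for }1\le q\le6,\qquad H^q_!=0\quad\text{otherwise}.
\]

\begin{thm}\label{thm:bd}
We have
\[
H^q(\partial)\cong
\begin{cases}
H^q_!\oplus\C & \text{if $\lambda$ is special and $q\in\{d,7-d\}$},\\
H^q_! & \text{otherwise}.
\end{cases}
\]
For $q\notin\{1,2,7\}$, the map $H^q(\partial)\to H^q(\partial_1)\oplus H^q(\partial_2)$ is injective and its image contains $H^q_!$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:face}, the map $H^\bullet(\partial_1)\oplus H^\bullet(\partial_2)\to H^\bullet(\partial_0)$ has kernel isomorphic to $H^\bullet_!\oplus(F_1\cap F_2)$ and cokernel $H^\bullet(\partial_0)/(F_1+F_2)$. The $e_\mu$ with $\mu\in\Omega\times\Omega$ form a basis of $F_1\cap F_2$. For odd $n$, exactly one of $n$ and $-n$ lies in $\Omega$, so the corresponding $e_{-\mu}$ form a basis of the cokernel. By Lemma~\ref{lem:orbit}, these two spaces are lines in degrees $d$ and $6-d$ if $\lambda$ is special, and they vanish otherwise. Now apply \eqref{eq:MV}, noting that $7-d\in\{1,2,7\}$.
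\end{proof}

From now on we regard $[\psi]^q_i$, for $3\le q\le 6$, as an element of $H^q(\partial)$.

\section{Eisenstein cohomology}\label{sec:eis}

\subsection{The main theorem}
For $\psi\in\Sigma_k$, write the $n$-th Fourier coefficient as $a(n)n^{(k-1)/2}$, and write $a(p)=t_p+t_p^{-1}$ with $|t_p|\ge1$. The standard and symmetric cube $L$-functions of $\psi$ are the continuations of
\[
L(z,\psi)=\prod_p\prod_{j=\pm1}(1-t_p^jp^{-z})^{-1},\qquad
L(z,\Sym^3\psi)=\prod_p\prod_{j=\pm1,\pm3}(1-t_p^jp^{-z})^{-1}.
\]
We call a pair $(i,\psi)$ with $\psi\in\Sigma_{k_i(4)}$ \emph{residual} if either
\[
i=1,\quad m_2=0,\quad L(\tfrac12,\psi)\ne0,\qquad\text{or}\qquad
i=2,\quad m_1=0,\quad L(\tfrac12,\Sym^3\psi)\ne0 .
\]

\begin{thm}\label{thm:eis}
For every dominant weight $\lambda$ the following hold.
\begin{enumerate}
\item $H^q_{\Eis}=H^q(\partial)$ for $q=0,5,6$, and $H^q_{\Eis}=0$ for $q=1,2$ and $q\ge7$.
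\item The classes $[\psi]^3_i$ with $(i,\psi)$ residual form a basis of $H^3_{\Eis}$.
\item The classes $[\psi]^4_i$ with $(i,\psi)$ not residual form a basis of $H^4_{\Eis}$.
\end{enumerate}
\end{thm}

To compare with \cite{BG}, write $S_k=Z_k\oplus Z_k'$, where $Z_k$ is spanned by the eigenforms with $L(\frac12,\psi)\ne0$ and $Z'_k$ by the others. Define $S_k=Y_k\oplus Y'_k$ in the same way from $L(\frac12,\Sym^3\psi)$. By \eqref{eq:table}, the theorem says that $H^\bullet_{\Eis}$ is $\C$ in degree $0$ if $\lambda=0$, and is zero if $m_1$ and $m_2$ are both odd. In the other seven cases it is as follows, where ``even'' means even and positive.
{\footnotesize
\[
\setlength{\arraycolsep}{3pt}
\begin{array}{cc|c|c|c|c}
m_1&m_2&q=3&q=4&q=5&q=6\\ \hline
0&\text{even}&Y_{2m_2+4}&S_{3m_2+6}\oplus Y'_{2m_2+4}&0&S_{m_2+2}\\
0&\text{odd}&Y_{2m_2+4}&Y'_{2m_2+4}&S_{3m_2+5}\oplus S_{m_2+3}\oplus\C&0\\
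\text{even}&0&Z_{2m_1+6}&Z'_{2m_1+6}\oplus S_{m_1+4}&0&S_{m_1+2}\\
\text{even}&\text{even}&0&S_{2m_1+3m_2+6}\oplus S_{m_1+2m_2+4}&0&S_{m_1+2}\oplus S_{m_2+2}\oplus\C\\
\text{even}&\text{odd}&0&S_{m_1+2m_2+4}&S_{m_1+3m_2+5}\oplus S_{m_1+m_2+3}&S_{m_1+2}\\
\text{odd}&0&Z_{2m_1+6}&Z'_{2m_1+6}&S_{m_1+5}\oplus S_{m_1+3}\oplus\C&0\\
\text{odd}&\text{even}&0&S_{2m_1+3m_2+6}&S_{m_1+3m_2+5}\oplus S_{m_1+m_2+3}&S_{m_2+2}
\end{array}
\]}%
This is the list of \cite[Theorem 9]{BG}. The index $2m_2+6$ in Cases 4 and 7 of its arXiv version is a misprint for $2m_1+6$.

\subsection{General strategy and Poincar\'e duality}
The space $\overline{\rS}_\Gamma$ is the quotient of a compact oriented $8$-manifold with boundary by a finite group that preserves the orientation, and $\m_\lambda$ is self-dual. By Poincar\'e--Lefschetz duality, the transpose of $r\colon H^q(\Gamma)\to H^q(\partial)$ is, up to sign, the connecting map $H^{7-q}(\partial)\to H^{8-q}(\overline{\rS}_\Gamma,\partial)$. The kernel of the latter is $H^{7-q}_{\Eis}$. Comparing ranks and summing over $q$ gives
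\begin{equation}\label{eq:half}
\dim H^\bullet_{\Eis}=\tfrac12\dim H^\bullet(\partial).
\end{equation}
It therefore suffices to lift one class from each pair $[\psi]_i^q$, $[\psi]_i^{7-q}$, and one further class when $\lambda$ is special.

\subsection{Constant terms and intertwining operators}
In this subsection and the next, fix $i\in\{1,2\}$, $q\in\{4,5,6\}$ and $\psi\in\Sigma_{k_i(q)}$. Write $P=MN$ for $P_i$, and put $z_0=z_i(q)$. Since $k_i(q)$ is even, $z_0\in\{\frac12,\frac32,\frac52,\dots\}$. For $z\in\C$, let
\[
I(z)=\Ind\bigl(D_\psi\otimes|\varpi_i|^z\,|2\rho_P|^{1/2}\bigr)\subset C^\infty(P(\Z)N(\R)\backslash G(\R)),
\]
where we take $K$-finite vectors, and the bars denote absolute values of characters of $M(\R)$.

\begin{lem}\label{lem:induced}
The image of $\cH^\bullet(I(z_0))$ in $H^\bullet(\partial_i)$ is $\C[\psi]^q_i$. The image of $\cH^\bullet(I(-z_0))$ is $\C[\psi]^{7-q}_i$.
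\end{lem}

\begin{proof}
Apply \eqref{eq:shapiro} to $I(z)$. By \eqref{eq:kz}, the centre of $\fm$ acts on the coefficients of the $w$-th summand through $(z-z_i(\ell(w)+1))\varpi_i$, and the summand vanishes unless this is zero. So only $\ell(w)=q-1$ contributes for $z=z_0$, and only $\ell(w)=6-q$ for $z=-z_0$. By (ES2) and the K\"unneth formula, the remaining group $H^j(\fm,K\cap M;\,\cdot\,)$ is zero for $j=0$ and maps onto the line of $\psi$ for $j=1$. For $j\ge2$ it maps to $H^j(M(\Z),\cN_w)=0$.
\end{proof}

Let $f_z\in I(z)$ be a family whose restriction to $K$, as a $D_\psi$-valued function, does not depend on $z$. For large $\re z$, put $E(f_z)(g)=\sum_{\delta\in P(\Z)\backslash\Gamma}f_z(\delta g)$. The group $P$ is conjugate to its opposite and is not associate to $P_{3-i}$. The general theory gives the following.
\begin{enumerate}
\item[(E1)] The standard intertwining operator $A(z)\colon I(z)\to I(-z)$ of the real group is holomorphic and nonzero for $\re z>0$ \cite[IV.4]{BW}.
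\item[(E2)] $E(f_z)$ continues meromorphically, and its poles on the positive real axis are simple. Its Laurent coefficients are orthogonal to all cusp forms, so such a coefficient is zero if its constant terms are zero \cite[IV.1, IV.3.11]{MW}.
\item[(E3)] The constant term of $E(f_z)$ along $P_{3-i}$ is zero, and along $P$ it is $f_z+c(z)A(z)f_z$ \cite[II.1.7]{MW}. By the Gindikin--Karpelevich formula \cite{La}, for large $\re z$,
\[
c(z)=\prod_p\prod_{\beta}\frac{1-t_p^{\langle\alpha_i,\beta^\vee\rangle}p^{-z\langle\varpi_i,\beta^\vee\rangle-1}}{1-t_p^{\langle\alpha_i,\beta^\vee\rangle}p^{-z\langle\varpi_i,\beta^\vee\rangle}},
\]
where $\beta$ runs over the positive roots other than $\alpha_i$.
\end{enumerate}
In particular $c(z)$ is meromorphic for $\re z>0$, and its real poles there are simple.

\begin{lem}\label{lem:pole}
The function $c(z)$ has a pole at $z_0$ if and only if $q=4$ and $(i,\psi)$ is residual.
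\end{lem}

\begin{proof}
By \eqref{eq:coroots}, the pairs $(\langle\alpha_i,\beta^\vee\rangle,\langle\varpi_i,\beta^\vee\rangle)$ are $(\pm1,1),(0,2),(\pm1,3)$ for $i=1$, and $(\pm1,1),(\pm3,1),(0,2)$ for $i=2$. So $c(z)$ equals, respectively,
\[
\frac{L(z,\psi)\,\zeta(2z)\,L(3z,\psi)}{L(z+1,\psi)\,\zeta(2z+1)\,L(3z+1,\psi)}
\qquad\text{or}\qquad
\frac{L(z,\Sym^3\psi)\,\zeta(2z)}{L(z+1,\Sym^3\psi)\,\zeta(2z+1)} .
\]
Rankin \cite{Ra} proved that $\sum_{n\le x}|a(n)|^2=Cx+O(x^{3/5})$. Hence $a(n)=O(n^{3/10})$. The series $\sum_j a(p^j)X^j$ has radius of convergence $|t_p|^{-1}$, so $|t_p|\le p^{3/10}$ and $|t_p|^3\le(|a(p)|+1)^2p^{3/10}$. Each Euler product above therefore converges absolutely, and is nonzero, when its argument has real part greater than $13/10$.

It follows that $c$ is holomorphic at $z_0$ if $z_0\ge\frac32$. Near $z=\frac12$, the function $c(z)$ is a holomorphic unit times $L(z,\psi)\zeta(2z)$ or $L(z,\Sym^3\psi)\zeta(2z)$. As $c$ has at most a simple pole, the $L$-function is holomorphic at $\frac12$, and the pole occurs exactly when its value is nonzero. Finally, $z_0=\frac12$ means that $q=4$ and $m_{3-i}=0$.
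\end{proof}

\subsection{The inner part of the Eisenstein cohomology}
We need two textbook facts on real groups. Every irreducible $(\fg,K)$-module is the Langlands quotient of a module induced from a triple $(Q,\sigma,\nu)$. Here $Q$ is a standard parabolic subgroup, $\sigma$ is tempered, and $\nu\in\fa_{Q,\C}^*$ has strictly dominant real part. The module is tempered when $Q=G$.
\begin{enumerate}
\item[(R1)] For real $z>0$, the image $J(z)$ of $A(z)$ is the Langlands quotient of $I(z)$. Every composition factor of $I(-z)/J(z)$ has $|\re\nu|<|z\varpi_i|$ \cite[IV.4.13]{BW}, \cite[Chapter VIII]{Kn}.
\item[(R2)] Since $G$ and $K$ have equal rank, an irreducible tempered module $V$ has $\cH^j(V)=0$ for $j\ne\frac12\dim \rS=4$ \cite[III.5]{BW}.
\end{enumerate}

\begin{lem}\label{lem:local}
If $z_0=\frac12$, the map $\cH^3(J(\frac12))\to\cH^3(I(-\frac12))$ is surjective.
\end{lem}

\begin{proof}
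By (R2) and the long exact sequence, it suffices to show that every composition factor of $I(-\frac12)/J(\frac12)$ is tempered. Let $(Q,\sigma,\nu)$ be the triple of such a factor. Its infinitesimal character is $\lambda+\rho$ by \eqref{eq:kz}, so $\nu$ is the orthogonal projection to $\fa_Q^*$ of a point of $\W(\lambda+\rho)$. By (R1),
\[
|\nu|<\tfrac12|\varpi_i|<1 .
\]
This excludes $Q=P_0$, because $|\lambda+\rho|>1$. If $Q=P_j$ is maximal, then $\nu=z_j(q')\varpi_j$ for some $q'\ge4$, and the inequality forces $z_j(q')=\frac12$ and $j\ne i$. Together with $z_i(q)=\frac12$ this gives $m_1=m_2=0$. Then $\psi$ has weight at most $6$ by \eqref{eq:table}, which is impossible. Hence $Q=G$.
\end{proof}

\begin{prop}\label{prop:inner}
If $q=4$ and $(i,\psi)$ is residual, then $[\psi]_i^3\in H^3_{\Eis}$. In all other cases, $[\psi]_i^q\in H^q_{\Eis}$.
\end{prop}

\begin{proof}
All classes constructed below vanish on $\partial_{3-i}$ by (E3). By Theorem~\ref{thm:bd}, it is enough to compute their restrictions to $\partial_i$.

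In the residual case, $z_0=\frac12$ is a simple pole of $c$. The residues of the series $E(f_z)$ at $\frac12$ form a $(\fg,K)$-submodule $V$ of $C^\infty(\Gamma\backslash G(\R))$. By (E2) and (E3), the constant term along $P$ maps $V$ isomorphically onto $J(\frac12)$. By Lemmas~\ref{lem:local} and~\ref{lem:induced}, the composite $\cH^3(V)\to H^3(\Gamma)\to H^3(\partial_i)$ has image $\C[\psi]_i^3$.

In the other cases $c$ is holomorphic at $z_0$, and so is every $E(f_z)$ by (E1)--(E3). Thus $E$ is a $(\fg,K)$-map $I(z_0)\to C^\infty(\Gamma\backslash G(\R))$. Its constant term along $P$ is the inclusion of $I(z_0)$ plus a map that factors through $I(-z_0)$. By Lemma~\ref{lem:induced}, the second summand induces zero in degree $q\ne7-q$, and the first has image $\C[\psi]_i^q$.
\end{proof}

\subsection{The boundary part of the Eisenstein cohomology}
It remains to find one more class when $\lambda$ is special. Summing the translates of a closed form is Harder's construction \cite{Ha75}; for regular $\lambda$, compare \cite{Sc94}. The choice of $P_\lambda$ makes the sum converge even when $\lambda$ lies on a wall.

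\begin{prop}\label{prop:extra}
If $\lambda$ is special, some class in $H^d(\Gamma)$ has nonzero restriction to $\partial_0$.
\end{prop}

\begin{proof}
For $\lambda=0$, take the constant function. Otherwise write $P_\lambda=P=MN$ and $\chi=\lambda+2\rho_P$. The character $\chi$ of $P$ is a square, so it is positive on $P(\R)$ and trivial on $P(\Z)$. For an $\m_\lambda$-valued form $\xi$ on $\rS$ and $g\in G(\R)$, put $\xi|g=g^{-1}\circ g^*\xi$. The forms invariant under $\Gamma$ compute $H^\bullet(\Gamma)$.

Let $v\in\m_\lambda$ be a lowest weight vector; $M$ acts on it through the weight $-\lambda$. Let $dn$ be the invariant volume form on $N(\R)$ for which $N(\Z)$ has covolume $1$. Let $o\in \rS$ be the base point, so that $\rS\cong N(\R)\times M(\R)o$. Define $\omega$ as the pullback of the form $(nv)\,dn$ under the first projection. It is closed, since it comes from a form of top degree. Conjugation by $M$ scales $dn$ by the character $2\rho_P$, and so
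\[
\omega|p=\chi(p)\,\omega\qquad(p\in P(\R)).
\]

Give $\m_\chi$ a $K$-invariant Hermitian norm with orthogonal weight spaces, and let $u$ be a highest weight vector of norm $1$. The stabilizer of $\C u$ is $P$. For $g=pk$ with $p\in P(\R)$ and $k\in K$, we have $\chi(p)=\|g^{-1}u\|^{-1}$, whence
\begin{equation}\label{eq:size}
\omega|g=\|g^{-1}u\|^{-1}\,\omega|k .
\end{equation}
Godement's criterion (\cite{Go}, \cite[II.1.5]{MW}) says that $\sum_{\delta\in P(\Z)\backslash\Gamma}\|\delta^{-1}u\|^{-1}$ converges if $\chi-2\rho_P$ is positive on the simple coroots outside $M$. This holds by the definition of $P_\lambda$, because $\chi-2\rho_P=\lambda$. By \eqref{eq:size} and the compactness of $K$, the series
\[
\Theta=\sum_{\delta\in P(\Z)\backslash\Gamma}\omega|\delta
\]
converges locally uniformly with all derivatives. Its sum is a closed $\Gamma$-invariant $d$-form.

Let $v^*$ be the linear form on $\m_\lambda$ that is $1$ on $v$ and $0$ on the other weight spaces. It is $N$-invariant. Let $a=\exp(tH)\in T(\R)$, where $\alpha_1(H)=\alpha_2(H)=1$. By Stokes' theorem, the period $\Pi$ of $v^*\circ\Theta$ over the compact cycle $N(\Z)\backslash N(\R)ao$ does not depend on $t$. If $X\in\bigwedge^d\fn$ is dual to $dn$ and $\mathcal F$ is a bounded fundamental domain for $N(\Z)$, then
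\[
\Pi=\chi(a)^{-1}\int_{\mathcal F}v^*\bigl((\Theta|na)_o(X)\bigr)\,dn .
\]
The trivial coset contributes $1$. By \eqref{eq:size}, the other cosets contribute at most a constant times
\[
\int_{\mathcal F}\ \sum_{\delta\notin P(\Z)}\bigl\|\chi(a)\,a^{-1}(\delta n)^{-1}u\bigr\|^{-1}dn ,
\]
which is finite for $t=0$. The operator $\chi(a)a^{-1}$ fixes $u$ and multiplies every other weight space by $e^{jt}$ for some $j\ge1$. Since $(\delta n)^{-1}u\notin\C u$, each term decreases to $0$ as $t\to\infty$. Dominated convergence gives $\Pi=1$.

Thus the class of $\Theta$ has nonzero restriction to $N(\Z)$, and hence to the larger group $P_0(\Z)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:eis}}
Let $h$ be the number of triples $(i,q,\psi)$ with $i\in\{1,2\}$, $q\in\{4,5,6\}$ and $\psi\in\Sigma_{k_i(q)}$. Put $\epsilon=1$ if $\lambda$ is special and $\epsilon=0$ otherwise. By Theorem~\ref{thm:bd} and \eqref{eq:half}, we have $\dim H^\bullet_{\Eis}=h+\epsilon$.

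Proposition~\ref{prop:inner} gives $h$ linearly independent Eisenstein classes, all of which vanish on $\partial_0$. When $\epsilon=1$, Proposition~\ref{prop:extra} gives one more, of degree $d\in\{0,5,6\}$, which does not vanish on $\partial_0$. Together these classes form a basis of $H^\bullet_{\Eis}$. In degrees $3$ and $4$ they are the classes listed in (2) and (3). In degrees $0$, $5$ and $6$ they span $H^q(\partial)$, by Theorem~\ref{thm:bd}. There are none in any other degree. \qed

\begin{rmk}
The answer can be shortened by a well-known computation of signs, which the proof does not use. For $\psi\in\Sigma_k$, the functional equation of $L(z,\psi)$ has sign $(-1)^{k/2}$. That of $L(z,\Sym^3\psi)$ \cite{Sha} has sign $(-1)^{(3k-2)/2}(-1)^{k/2}=-1$, since the only contribution is archimedean and comes from the weights $3k-2$ and $k$. Hence $Y_k=0$ for all $k$, and $Z_{2m_1+6}=0$ for even $m_1$. So $H^3_{\Eis}$ vanishes unless $m_1$ is odd and $m_2=0$.
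\end{rmk}

\begin{thebibliography}{99}

\bibitem{BG} J.~Bajpai and L.~Guan, \emph{Boundary and Eisenstein cohomology of $G_2(\Z)$}, arXiv:2009.13486.

\bibitem{BHHM} J.~Bajpai, G.~Harder, I.~Horozov and M.~Moya Giusti, \emph{Boundary and Eisenstein cohomology of $\SL_3(\Z)$}, Math. Ann. 377 (2020), 199--247.

\bibitem{BS} A.~Borel and J.-P.~Serre, \emph{Corners and arithmetic groups}, Comment. Math. Helv. 48 (1973), 436--491.

\bibitem{BW} A.~Borel and N.~Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Math. Surveys Monogr. 67, Amer. Math. Soc., 2000.

\bibitem{Go} R.~Godement, \emph{Introduction \`a la th\'eorie de Langlands}, S\'eminaire Bourbaki 1966/67, Exp. 321.

\bibitem{Ha75} G.~Harder, \emph{On the cohomology of discrete arithmetically defined groups}, in: Discrete subgroups of Lie groups and applications to moduli (Bombay, 1973), Oxford Univ. Press, 1975, 129--160.

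\bibitem{Ha87} G.~Harder, \emph{Eisenstein cohomology of arithmetic groups. The case $\GL_2$}, Invent. Math. 89 (1987), 37--118.

\bibitem{KS} H.~Kim and F.~Shahidi, \emph{Symmetric cube $L$-functions for $\GL_2$ are entire}, Ann. of Math. 150 (1999), 645--662.

\bibitem{Kn} A.~Knapp, \emph{Representation theory of semisimple groups}, Princeton Univ. Press, 1986.

\bibitem{Ko} B.~Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. 74 (1961), 329--387.

\bibitem{La} R.~Langlands, \emph{Euler products}, Yale Univ. Press, 1971.

\bibitem{LS} J.-S.~Li and J.~Schwermer, \emph{Constructions of automorphic forms and related cohomology classes for arithmetic subgroups of $G_2$}, Compositio Math. 87 (1993), 45--78.

\bibitem{MW} C.~M{\oe}glin and J.-L.~Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge Tracts in Math. 113, Cambridge Univ. Press, 1995.

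\bibitem{Mu20} S.~Mundy, \emph{Multiplicity of Eisenstein series in cohomology and applications to $\mathrm{GSp}_4$ and $G_2$}, arXiv:2010.02712.

\bibitem{Mu26} S.~Mundy, \emph{A vanishing theorem for residual Eisenstein cohomology}, arXiv:2603.12472.

\bibitem{Ra} R.~Rankin, \emph{Contributions to the theory of Ramanujan's function $\tau(n)$ and similar arithmetical functions II}, Proc. Cambridge Philos. Soc. 35 (1939), 357--372.

\bibitem{RS} J.~Rohlfs and B.~Speh, \emph{Pseudo Eisenstein forms and the cohomology of arithmetic groups III: residual cohomology classes}, in: On certain $L$-functions, Clay Math. Proc. 13, Amer. Math. Soc., 2011.

\bibitem{Sc83} J.~Schwermer, \emph{Kohomologie arithmetisch definierter Gruppen und Eisensteinreihen}, Lecture Notes in Math. 988, Springer, 1983.

\bibitem{Sc94} J.~Schwermer, \emph{Eisenstein series and cohomology of arithmetic groups: the generic case}, Invent. Math. 116 (1994), 481--511.

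\bibitem{Sha} F.~Shahidi, \emph{Third symmetric power $L$-functions for $\GL(2)$}, Compositio Math. 70 (1989), 245--273.

\bibitem{Shi} G.~Shimura, \emph{Introduction to the arithmetic theory of automorphic functions}, Princeton Univ. Press, 1971.

\bibitem{St} R.~Steinberg, \emph{Lectures on Chevalley groups}, Yale University, 1968.

\end{thebibliography}

\end{document}
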